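# A short proof of the classification of generic and unitary $\mathrm{GL}_N(\mathbb R)$-distinguished representations of $\mathrm{GL}_N(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattanayak, Wu and Zhang classified the irreducible generic and the irreducible unitary representations of $\mathrm{GL}_N(\mathbb C)$ that carry a $\mathrm{GL}_N(\mathbb R)$-invariant functional. We give a short proof of both classifications using classical tools. It needs no Bernstein–Zelevinsky derivatives, no Schwartz homology and no enumeration of orbits.

## 1. Introduction

Put $G_n=\mathrm{GL}_n(\mathbb C)$ and $H_n=\mathrm{GL}_n(\mathbb R)$. Representations of $G_n$ are Casselman–Wallach representations, and $\times$ denotes normalized parabolic induction. A *period* is a continuous $H_n$-invariant linear form. A representation is *distinguished* if it has a nonzero period. Write
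$$\pi^*(g)=\pi^\vee(\bar g),\qquad \varkappa_{k,s}(z)=(z/|z|)^k|z|^{2s}\quad(k\in\mathbb Z,\ s\in\mathbb C).$$

**Theorem A** ([PWZ, Theorems 1.1 and 1.2]). *Let $\pi$ be an irreducible representation of $G_N$ with Langlands parameter $\lambda=\lambda_1\oplus\dots\oplus\lambda_N$. Consider the conditions:*

(i) *there is an involution $w\in S_N$ with $\lambda_{w(j)}=\lambda_j^*$ for all $j$, and $\lambda_j(-1)=1$ whenever $w(j)=j$;*

(ii) *every $\varkappa_{k,s}$ with $k$ odd and $2s\in\mathbb Z$ has even multiplicity in $\lambda$.*

*If $\pi$ is generic, it is distinguished if and only if (i) holds. If $\pi$ is unitary, it is distinguished if and only if (i) and (ii) hold.*

### Previous work

The $p$-adic analogues are due to Matringe [Ma]. Kemarsky [Ke] proved that (i) is necessary for every irreducible $\pi$, by analysing normal derivatives along all Borel orbits.

The only proof of Theorem A that I know is the one in [PWZ], which quotes Kemarsky's theorem. For sufficiency, and for a reduction step, it uses orbit filtrations and Schwartz homology [CS]. For the necessity of (ii) it uses:

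- the highest derivative of a product of characters [AGS];
- the archimedean Bernstein–Zelevinsky filtration [WY];
- a positivity theorem for the derivatives of unitary representations [WZ].

### What is new

We use none of these results, including Kemarsky's. Both cases of Theorem A follow from a single statement.

For $a,b\in\mathbb C$ with $a+b\in\mathbb Z$, define a character of $G_n$ by
$$[a,b]_n=\det{}^{a}\,\overline{\det}{}^{\,-b}:=\varkappa_{a+b,\,(a-b)/2}\circ\det .$$
Then $[a,b]_n^*=[b,a]_n$. The character $[a,a]_n$ is trivial on $H_n$ if $a\in\mathbb Z$. If $a\in\frac12+\mathbb Z$, it restricts to $\operatorname{sgn}\det$, and we call it *odd*. Two characters $[a,b]_n$ and $[a',b']_n$ of the same group form an *inversion* if $a-a'$ and $b'-b$ are both positive integers.

**Theorem B.** *Let $\pi=\chi_1\times\dots\times\chi_r$ be an irreducible product of characters $\chi_i=[a_i,b_i]_{n_i}$, no two of which form an inversion. Then $\pi$ is distinguished if and only if*

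(S) *the multiset $\{\chi_i\}$ is stable under $*$, and*

(P) *every odd character has even multiplicity in it.*

The main contribution is the proof of necessity, which has three steps.

1. Comparing infinitesimal characters gives (S) (§2).
2. The sections vanishing on a real Grassmannian form an $H_N$-quotient of a representation of the whole group $G_N$. A second comparison of infinitesimal characters therefore removes all other orbits and all normal derivatives at once. This reduces (P) to a power $\chi\times\dots\times\chi$ (§3).
3. A Pfaffian identity shows that a distinguished power of an odd character has an even number of factors (§4).

Sufficiency uses the standard closed-orbit and open-orbit constructions; compare [BD, GSS] and, for the quaternionic pair, [HP]. The closed-orbit construction also appears in [PWZ]. Studying tensor products through infinitesimal characters goes back to [Ko, Zu], and the exterior calculus for noncommutative Pfaffians is in the style of [IU]. We do not treat the test-vector theorem of [PWZ].

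Beyond textbook facts, Theorem B uses two classical results: the meromorphic continuation of complex powers, and the Perelomov–Popov formula. Both are stated where they are used. We also use freely that the factors of an irreducible product can be permuted, and that its subproducts are irreducible.

## 2. Periods are traces

Let $\mathfrak g=\mathfrak{gl}_N(\mathbb C)$, let $U$ be its enveloping algebra as a complex Lie algebra, and let $Z$ be the centre of $U$. Split the derived action of a representation $\pi$ of $G_N$ into its complex-linear and antilinear parts:
$$d\pi(X)v=Xv-v\bar X .$$
This makes $\pi$ a $U$-bimodule. A linear form $\ell$ invariant under $\mathfrak{gl}_N(\mathbb R)$ satisfies $\ell(Xv)=\ell(vX)$ for real $X$. Hence
$$\ell(uv)=\ell(vu)\qquad(u\in U,\ v\in\pi).\tag{1}$$

By the Harish-Chandra isomorphism, characters of $Z$ are multisets of $N$ complex numbers. We identify a multiset with its multiplicity function. The two actions of $Z$ give *left* and *right* infinitesimal characters, and each is additive under $\times$.

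**Lemma 1.** *Suppose a distinguished representation has a finite filtration whose successive quotients have left and right infinitesimal characters. Then the two agree on at least one quotient.*

*Proof.* Take the smallest step of the filtration on which the period is nonzero. The period descends to the corresponding quotient. Apply (1) with $u\in Z$. ∎

A *segment* is a set $\{x,x+1,\dots,y\}\subset\mathbb C$, with *bottom* $x$ and *top* $y$. An *upper part* of it consists of its last $j$ entries, for some $j\ge0$. For $\chi_i=[a_i,b_i]_{n_i}$, let $A_i$ and $B_i$ be the segments with $n_i$ entries centred at $a_i$ and $b_i$. The product $\pi=\chi_1\times\dots\times\chi_r$ has left infinitesimal character $\sum A_i$ and right infinitesimal character $\sum B_i$.

For a finite-dimensional representation $W$ of $G_N$, the tensor product $\pi\otimes W$ has a finite filtration with quotients
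$$(\chi_1\otimes W_1)\times\dots\times(\chi_r\otimes W_r).$$
Here $W_1\boxtimes\dots\boxtimes W_r$ runs over the irreducible constituents of $W$ under the Levi subgroup. Call these quotients the *layers*.

Let $V=\mathbb C^N$ be the standard representation. Reading off highest weights gives the following rules.

| $W$ | Left infinitesimal characters of the layers, starting from $\sum A_i$ |
|---|---|
| $V$ | raise the top of one $A_i$ by $1$ |
| $V^\vee$ | lower the bottom of one $A_i$ by $1$ |
| $\bigwedge V=\bigoplus_j\bigwedge^jV$ | choose any upper part of each $A_i$, and raise its entries by $1$ |

In these cases the right infinitesimal character is unchanged. For $W^*$ the same rules hold with left and right exchanged, and with $B_i$ in place of $A_i$.

**Proposition 2.** *If $\pi$ is as in Theorem B and is distinguished, then (S) holds.*

*Proof.* Let $\ell\neq0$ be a period, and let $W=\bigwedge V$.

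*Step 1: the left annihilator of $\pi\otimes W$ in $Z$ equals the right annihilator of $\pi\otimes W^*$ in $Z$.* The natural pairing of $W$ with $W^*$ is $H_N$-invariant. Its product with $\ell$ is a period $\tilde\ell$ of $\pi\otimes W\otimes W^*$. On this space the left action involves only $\pi\otimes W$, and the right action only $\pi\otimes W^*$.

Suppose $z\in Z$ and $z(\pi\otimes W)=0$. By (1), $\tilde\ell$ vanishes on $(\pi\otimes W\otimes W^*)z$. So $\ell$ kills all contractions of $(\pi\otimes W^*)z$ with vectors of $W$. These contractions span a $G_N$-stable subspace of $\pi$, which is zero by irreducibility. Thus $(\pi\otimes W^*)z=0$. The converse is symmetric.

*Step 2: $\{A_i\}=\{B_i\}$ as multisets of segments.* Taking zero sets in Step 1, the layers of $\pi\otimes W$ on the left and the layers of $\pi\otimes W^*$ on the right have the same set of infinitesimal characters. Also $\sum A_i=\sum B_i$ by Lemma 1.

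Let $\mathcal F_A$ be the set of all sums $\sum_iA_i'$, where $A_i'$ is an upper part of $A_i$. Define $\mathcal F_B$ likewise. Raising the entries of $f\in\mathcal F_A$ adds the function $f(\cdot-1)-f$ to $\sum A_i$. This function determines $f$, since $f$ has finite support. Hence $\mathcal F_A=\mathcal F_B$.

For $y-x\in\mathbb Z_{\ge0}$, maximizing over each upper part separately gives
$$\max_{f\in\mathcal F_A}\bigl(f(x)-f(y)\bigr)=\#\{i:x\in A_i,\ y\notin A_i\}.$$
Subtracting this from $\#\{i:x\in A_i\}$ counts the $A_i$ that contain $\{x,\dots,y\}$. So every segment lies in as many $A_i$ as $B_i$. Downward induction on the length proves the claim.

*Step 3.* Fix $n$, and consider the pairs $(a_i,b_i)$ with $n_i=n$. Since there are no inversions, the $a_i$ in a coset $c+\mathbb Z$ are matched in increasing order with the $b_i$ in $-c+\mathbb Z$. So the multiset of pairs is determined by the two multisets $\{a_i\}$ and $\{b_i\}$, and these are equal by Step 2. The pairs $(b_i,a_i)$ also have no inversions, so they form the same multiset of pairs. This is (S). ∎

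## 3. The real Grassmannian

Let $N=N_1+N_2$, $G=G_N$ and $H=H_N$. Let $Q$ be the block upper triangular subgroup of type $(N_1,N_2)$, and write $q_1,q_2$ for the diagonal blocks of $q\in Q$. The Grassmannian $X=Q\backslash G$ has real locus $X_{\mathbb R}=(Q\cap H)\backslash H$.

Let $C(g)$ be the lower left $N_2\times N_1$ block of $\bar g g^{-1}$. Then
$$C(qgh)=\bar q_2\,C(g)\,q_1^{-1}\quad(q\in Q,\ h\in H),\qquad C\begin{pmatrix}1&0\\Y&1\end{pmatrix}=\bar Y-Y.\tag{2}$$
We have $C(g)=0$ exactly when $Q\bar g=Qg$, that is, on $X_{\mathbb R}$.

**Proposition 3.** *Let $\sigma$ and $\tau$ be products of characters $\chi_i$ $(i\in I)$ and $\chi_j$ $(j\in J)$.*

(a) *If $\sigma$ and $\tau$ are distinguished, so is $\sigma\times\tau$.*

(b) *The converse holds if $\operatorname{top}A_i\ne\operatorname{top}B_j$ for all $i\in I$, $j\in J$. It also holds if $\operatorname{bottom}B_i\neq\operatorname{bottom}A_j$ for all $i\in I$, $j\in J$.*

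*Proof.* Realize $\sigma\times\tau$ as the smooth sections of a bundle on $X$ with fibre $\rho=\sigma\mathbin{\widehat\otimes}\tau$. The modular characters satisfy $\delta_Q^{1/2}=\delta_{Q\cap H}$ on $Q\cap H$. So restriction maps $\sigma\times\tau$ onto the smooth densities on $X_{\mathbb R}$ with values in the bundle attached to $\rho$. Let $\mathcal K$ be its kernel.

By Frobenius reciprocity, the periods of $(\sigma\times\tau)/\mathcal K$ are exactly the forms $f\mapsto\int_{X_{\mathbb R}}\eta(f)$, where $\eta$ is a continuous $H_{N_1}\times H_{N_2}$-invariant form on $\rho$. A nonzero $\eta$ exists if and only if both $\sigma$ and $\tau$ are distinguished. This proves (a). For (b), it remains to show that a nonzero period $\ell$ of $\sigma\times\tau$ kills $\mathcal K$.

Consider the representation of $G$
$$\Pi=(\sigma\otimes V_1)\times(\tau\otimes V_2^*),$$
where $V_1,V_2$ are the standard representations of $G_{N_1},G_{N_2}$. Realize $V_1\boxtimes V_2^*$ on $N_1\times N_2$ matrices by $S\mapsto q_1S\bar q_2^{-1}$. By (2),
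$$\Pi\longrightarrow\sigma\times\tau,\qquad \phi\longmapsto\operatorname{tr}(C\phi)$$
is a well-defined continuous $H$-map.

**Its image is $\mathcal K$.** Indeed, $X_{\mathbb R}$ is covered by $H$-translates of the chart $Y$ in (2). In such a chart $X_{\mathbb R}=\{\operatorname{Im}Y=0\}$ and $C=-2i\operatorname{Im}Y$. By Hadamard's lemma, a section vanishing on $X_{\mathbb R}$ is locally a combination of the entries of $C$ with smooth coefficients. Away from $X_{\mathbb R}$, some entry of $C$ is locally invertible. A partition of unity now proves the claim.

It therefore suffices to show that $\Pi$ is not distinguished. Since $\ell\ne0$, the left and right infinitesimal characters of $\sigma\times\tau$ are the same multiset. In a layer of $\Pi$, the left one is changed by raising $\operatorname{top}A_i$ for one $i\in I$. The right one is changed by raising $\operatorname{top}B_j$ for one $j\in J$. Under the first hypothesis of (b), the results differ. So $\Pi$ is not distinguished, by Lemma 1.

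Under the second hypothesis, use $\bar C$ in place of $C$. Then $\Pi$ becomes $(\sigma\otimes (V_1^\vee)^*)\times(\tau\otimes V_2^\vee)$. Its layers lower $\operatorname{bottom}B_i$ on the right and $\operatorname{bottom}A_j$ on the left, and the same argument applies. ∎

The matrix $C$ also gives the other periods we need. We use the theorem of Bernstein–Gelfand and Atiyah [BG, At]: if $P\geq0$ is a nonzero real-analytic function on a compact connected real-analytic manifold, then $P^s$ continues from $\operatorname{Re}s>0$ to a meromorphic family of distributions on $s\in\mathbb C$.

**Proposition 4.** *For every character $\chi=\mu\circ\det$ of $G_n$, the product $\chi\times\chi^*$ is distinguished.*

*Proof.* Take $N_1=N_2=n$ and $\Delta=\det C$. By (2), $\Delta\not\equiv0$. Put
$$\pi_s=\chi|\det|^s\times\chi^*|\det|^{-s},\qquad \phi_s=\mu(\Delta)\,|\Delta|^{s-n}.$$
For $\operatorname{Re}s\gg0$, the function $\phi_s$, extended by zero, is continuous and right $H$-invariant. By (2), for $f\in\pi_s$ the product $f\phi_s$ transforms under $Q$ by $\delta_Q$, so it is a density on $X$. Hence
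$$\ell_s(f)=\int_{\mathrm U(2n)}f(k)\phi_s(k)\,dk$$
is a nonzero period of $\pi_s$.

Realize all $\pi_s$ on one space by restriction to $\mathrm U(2n)$. The function $\phi_s$ is a fixed nonnegative integer power of $\Delta$ or $\bar\Delta$, times a complex power of $|\Delta|^2$. So $\ell_s$ continues meromorphically. Since $\pi_s(h)f$ is holomorphic in $s$, the identity $\ell_s\circ\pi_s(h)=\ell_s$ persists for $h\in H$. The leading Laurent coefficient of $\ell_s$ at $s=0$ is therefore a nonzero period of $\chi\times\chi^*$. ∎

## 4. Powers of an odd character

Let $E$ be the $N\times N$ matrix over $U$ whose entries are the standard generators $E_{ij}$. If $M$ is a polynomial in $E$ with scalar coefficients, induction on the degree gives
$$[E_{ij},M_{kl}]=\delta_{jk}M_{il}-\delta_{il}M_{kj}.\tag{3}$$
In particular $\operatorname{tr}M\in Z$. The Perelomov–Popov formula ([Mo, §7.1]; see also [Um]) gives the values of these elements at the infinitesimal character $\{x_1,\dots,x_N\}$:
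$$1-\operatorname{tr}(t-E)^{-1}=\prod_{i=1}^N\frac{t-l_i-1}{t-l_i},\qquad l_i=x_i+\tfrac{N-1}2.\tag{4}$$
This is an identity of power series in $t^{-1}$. The Casimir element $\operatorname{tr}E^2$ has the value $\sum x_i^2$ plus a constant depending only on $N$.

**Proposition 5.** *Let $\chi$ be an odd character of $G_n$. If the $m$-fold product $\chi\times\dots\times\chi$ is irreducible and distinguished, then $m$ is even.*

*Proof.* Put $N=mn$. Twisting by a character of $G_N$, we obtain the irreducible representation $\pi=1_n\times\dots\times1_n$, where $1_n$ is the trivial character of $G_n$. It has a nonzero continuous form $\ell$ that transforms under $H_N$ by $\operatorname{sgn}\det$. Equation (1) still holds.

Let $v_0\neq0$ be a $\mathrm U(N)$-fixed vector. Then $v_0X=-X^{\mathsf t}v_0$ for all $X\in\mathfrak g$. So $Uv_0=Uv_0U$, which is dense in $\pi$. Hence
$$T(u)=\ell(uv_0)$$
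is a nonzero linear form on $U$. It satisfies
$$T(E_{ij}u)=-T(uE_{ji}),\qquad T(\operatorname{Ad}(k)u)=\det(k)\,T(u)\quad(k\in\mathrm O(N)).\tag{5}$$
Also, for $z\in Z$, $T(zu)$ is $T(u)$ times the scalar by which $z$ acts on $\pi$.

Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_N$. We work in $U\otimes\Lambda$, where $U$ commutes with $\Lambda$, and extend $T$ by $T(u\otimes\alpha)=T(u)\alpha$. For a matrix $M$ over $U$, put
$$\omega_M=\sum_{i,j}M_{ij}e_ie_j,\qquad \omega=\omega_E .$$

*Step 1: $N=2p$ is even, and $T(\omega^p)\neq0$.*

Let $d$ be the least filtration degree in which $T$ is nonzero. Then $T$ induces a nonzero form $\bar T$ on the degree $d$ part of $\operatorname{gr}U=\mathbb C[y_{ij}]$, where $y_{ij}$ is the symbol of $E_{ij}$.

By (5), $\bar T$ kills the multiples of $y_{ij}+y_{ji}$. So it is a form on polynomials in a skew-symmetric matrix $y$. It also kills the multiples of $\operatorname{tr}y^j$ for $j\ge1$, because $\operatorname{tr}E^j$ acts by a scalar and $d$ is minimal.

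Averaging over $\mathrm O(N)$ shows that $\bar T$ is nonzero on some polynomial that transforms by $\det$. By the classical description of the invariants of $\mathfrak{so}_N$, nonzero polynomials of this kind exist only for $N=2p$. They are the products of the Pfaffian $\operatorname{Pf}(y)$ with polynomials in the $\operatorname{tr}y^j$. Hence $d=p$ and $\bar T(\operatorname{Pf})\ne0$. On skew-symmetric matrices, the symbol of $\omega^p$ is $2^pp!\operatorname{Pf}(y)\,e_1\cdots e_N$. This proves Step 1.

*Step 2: for every polynomial $M$ in $E$,*
$$T(\operatorname{tr}M\cdot\omega^p)=N\,T\bigl(\omega_{(E-p)M}\,\omega^{p-1}\bigr).\tag{6}$$

Put
$$\beta_k=\sum_jE_{kj}e_j,\qquad\gamma_k=\sum_jE_{jk}e_j,\qquad\xi_k=\sum_jM_{kj}e_j.$$
By (3), $[E_{ij},\omega]=e_j\beta_i+e_i\gamma_j$. Multiplying by $e_j$ or by $e_i$ and summing gives
$$\beta_k\omega=\omega(\beta_k+e_k),\qquad\omega\gamma_k=(\gamma_k+e_k)\omega.$$
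Let $\partial_k$ be the odd derivation of $\Lambda$ with $\partial_ke_j=\delta_{kj}$. Since $\partial_k\omega=\beta_k-\gamma_k$,
$$\partial_k(\omega^p)=\sum_{r+s=p-1}\omega^r(\beta_k-\gamma_k)\omega^s=p\,(\omega^{p-1}\beta_k-\gamma_k\omega^{p-1}).$$
Here the correction terms $(s-r)e_k\omega^{p-1}$ sum to zero.

Now $\xi_k\omega^p=0$, because it has exterior degree $N+1$. Apply $\partial_k$ and sum over $k$:
$$\operatorname{tr}M\cdot\omega^p=p\sum_k\xi_k(\omega^{p-1}\beta_k-\gamma_k\omega^{p-1}).$$
By (5), $T(\alpha\beta_k)=T(\gamma_k\alpha)$ for every $\alpha\in U\otimes\Lambda$ of odd exterior degree. Therefore
$$T(\operatorname{tr}M\cdot\omega^p)=p\,T\Bigl(\sum_k(\gamma_k\xi_k-\xi_k\gamma_k)\,\omega^{p-1}\Bigr).$$
Finally, $\sum_k\gamma_k\xi_k=\omega_{EM}$, while (3) gives
$$-\sum_k\xi_k\gamma_k=\sum_{j,k,l}M_{kl}E_{jk}\,e_je_l=\omega_{EM}-N\omega_M.$$
As $N=2p$, this proves (6).

*Step 3: take $M$ to be the inverse of $p-E$.*

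View $E$ as an operator on $\pi\otimes V^\vee=\pi^N$. The left action of the Casimir element on this space is its value on $\pi$, plus $N-2E$. Each of the $m$ layers lowers an entry $-(n-1)/2$ of the infinitesimal character by $1$, which increases the Casimir value by $n$. So $(N-2E-n)^m=0$ on $\pi^N$. In other words, the entries of $(E-c)^m$ annihilate $\pi$, where $c=p-n/2$.

For $t\ne c$, the inverse of $t-E$ on $\pi^N$ is therefore given by the polynomial
$$M(t)=\sum_{j=0}^{m-1}\frac{(E-c)^j}{(t-c)^{j+1}}.$$
For $\pi$, the numbers $l_i$ in (4) are $c,c+1,\dots,c+n-1$, each taken $m$ times. The product telescopes, so $\operatorname{tr}M(t)$ acts on $\pi$ by
$$1-\Bigl(\frac{t-c-n}{t-c}\Bigr)^m.$$
At $t=p$ this equals $1-(-1)^m$.

Apply (6) with $M=M(p)$. The matrix $(E-p)M$ acts as $-1$, and $\sum_je_je_j=0$, so the right side vanishes. Thus
$$\bigl(1-(-1)^m\bigr)\,T(\omega^p)=0.$$
By Step 1, $m$ is even. ∎

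## 5. Proofs of the theorems

### Proof of Theorem B

Suppose (S) and (P) hold. After reordering, $\pi$ is a product of pairs $\chi\times\chi^*$ and of characters trivial on the real subgroup. It is distinguished by Propositions 4 and 3(a).

Conversely, suppose $\pi$ is distinguished. Proposition 2 gives (S). Moreover,
$$A_j=B_j\quad\text{whenever $A_j$ or $B_j$ meets $\tfrac12\mathbb Z$.}\tag{7}$$
Indeed, in that case $a_j-b_j$ is an integer. If it were nonzero, the factors $\chi_j$ and $\chi_j^*$ would form an inversion.

Let $\chi$ be an odd factor of multiplicity $m$, with segment $A\subset\frac12\mathbb Z$. Reorder $\pi$ as $\sigma\times\tau$, where $\sigma$ collects the factors with $\operatorname{top}A_i=\operatorname{top}A$. By (7), no factor of $\tau$ has $\operatorname{top}B_j=\operatorname{top}A$. So $\sigma$ is distinguished, by the first case of Proposition 3(b).

Now write $\sigma=\chi^{\times m}\times\tau'$. By (7), each factor of $\tau'$ has $A_j\neq A$. Since the tops agree, the bottoms differ. So $\chi^{\times m}$ is distinguished, by the second case of Proposition 3(b). (If $\tau$ or $\tau'$ is empty, skip the corresponding step.) By Proposition 5, $m$ is even. This proves (P). ∎

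### Proof of Theorem A

*Generic case.* An irreducible generic representation is the full principal series $\lambda_1\times\dots\times\lambda_N$ of its parameter ([V1]; see [Ke, Appendix A]). The product $\lambda_i\times\lambda_j$ is reducible if $(\lambda_i/\lambda_j)(z)=z^u\bar z^{v}$ with $u,v$ positive integers [JL, Theorem 6.2]. So there are no inversions, and Theorem B applies. For characters of $G_1$, conditions (S) and (P) together restate (i).

*Unitary case.* By Vogan's classification [V2], $\pi$ is an irreducible product of unitary characters and of complementary series $\chi|\det|^t\times\chi|\det|^{-t}$, with $\chi$ a unitary character and $0<t<1$. Thus
$$\pi=\chi_1\times\dots\times\chi_r,\qquad \chi_i=\varkappa_{k_i,s_i}\circ\det\ \text{ on }G_{n_i},\qquad|\operatorname{Re}s_i|<\tfrac12.$$
An inversion would give $s_i-s_j\ge1$. So there are none, and Theorem B applies.

It remains to translate (S) and (P). The parameter of $\pi$ is
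$$\lambda=\bigoplus_i\bigoplus_{s\in D_i}\varkappa_{k_i,s},$$
where $D_i$ is the segment with $n_i$ entries centred at $s_i$. Fix $k$ and a coset of $\mathbb Z$ in $\mathbb C$. The $D_i$ in this coset with $k_i=k$ are nested, because their centres differ by less than $1$. Hence the $j$-th largest of them is the set of $s$ in the coset for which $\varkappa_{k,s}$ has multiplicity at least $j$ in $\lambda$. This has two consequences.

- The parameter determines the factors, compatibly with $*$. So (S) holds if and only if $\lambda$ is $*$-stable.
- In such a nested family, every segment has even multiplicity if and only if every point does. The odd factors are exactly those with $k_i$ odd and $D_i\subset\frac12\mathbb Z$, since the latter condition forces $s_i=0$. So (P) is equivalent to (ii).

Finally, the $*$-fixed characters of $\mathbb C^\times$ are the $\varkappa_{k,0}$, and $\varkappa_{k,0}(-1)=(-1)^k$. So, given (ii), condition (i) says exactly that $\lambda$ is $*$-stable. Hence (S) and (P) together are equivalent to (i) and (ii). ∎
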